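\documentclass[reqno,a4paper]{amsart}
\usepackage{enumerate,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{classthm}{Classification Theorem}
\newtheorem*{embthm}{Embedding Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\Mb}{\overline{\mathcal M}_2}
\newcommand{\pa}{\pi_1^{\rm alg}}

\title{Numerical Campedelli surfaces with a genus 2 pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A minimal surface of general type with $p_g=0$ and a pencil of curves of genus 2 has $K^2\le 2$. The extremal surfaces are numerical Campedelli surfaces, and few examples of them are known.

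We determine their algebraic fundamental groups: they are exactly the abelian groups of order at most 9 other than $\Z/9$. The restrictions come from the lifts of the hyperelliptic involution to \'etale covers and from the bicanonical system. Ten of the twelve groups are realized by smoothing the union of two copies of a fibration of Xiao. We also show that, for every $2\le m\le 8$, some numerical Campedelli surface with fundamental group $\Z/m$ is an ample divisor in a Calabi--Yau threefold of Picard number one.
\end{abstract}

\maketitle

\section{Introduction.}

Pencils of curves of genus 2 are the usual reason for the bicanonical map of a surface of general type not to be birational. Their theory was developed by Horikawa and by Xiao. In \cite{Xiao}, Xiao proved that a minimal surface of general type with $p_g=0$ carrying such a pencil has $K^2\le2$, and he showed by an example that the bound is attained.

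Minimal surfaces of general type with $p_g=0$ and $K^2=2$ are called \emph{numerical Campedelli surfaces}. Their algebraic fundamental group has order at most 9, and it need not be abelian (cf.\ \cite{Be}). Those with a genus 2 pencil form one of the cases in the study of involutions on numerical Campedelli surfaces by Calabri, Mendes Lopes and Pardini \cite{CMP}.

To our knowledge, three groups were known to occur in this case. Xiao's example has group $(\Z/3)^2$. Some special classical Campedelli surfaces, with group $(\Z/2)^3$, have a genus 2 pencil. Very recently Shen \cite{Sh} found a simply connected example, by lifting a branch curve from characteristic 11.

The symplectic picture is much richer. Genus 2 Lefschetz fibrations with the same invariants have been constructed as twisted fibre sums in \cite{AM,BK,AS}, and every group $\Z/a\times\Z/b$ occurs (see \cite{BK}). This raises the problem of deciding which groups occur for algebraic surfaces. We solve it as follows.

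\begin{classthm}
A group $G$ is the algebraic fundamental group of a numerical Campedelli surface with a genus 2 pencil if and only if it is one of the following:
\begin{enumerate}
\item $\Z/m$, with $1\le m\le 8$;
\item $(\Z/2)^2$, $\Z/2\times\Z/4$ or $(\Z/2)^3$;
\item $(\Z/3)^2$.
\end{enumerate}
In cases $(1)$ and $(2)$ there is such a surface whose topological fundamental group is $G$.
\end{classthm}

Our second result concerns \emph{rigid ample surfaces}, i.e.\ smooth ample divisors $S$ in a Calabi--Yau threefold $X$ with $h^0(X,\OO_X(S))=1$. Beauville \cite{Be} observed that they have $p_g=0$ and $\pi_1(S)=\pi_1(X)$, and he began the study of which surfaces arise in this way. His examples with $K^2=2$ have as fundamental group the quaternion group, $(\Z/2)^3$, $\Z/2\times\Z/4$ or $(\Z/3)^2$. We obtain all the other non-trivial groups of the above list.

\begin{embthm}
Let $G$ be $(\Z/2)^2$, or $\Z/m$ with $2\le m\le 8$. There is a Calabi--Yau threefold $X$ with
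\[
\pi_1(X)=G,\qquad h^{1,1}(X)=1,\qquad h^{2,1}(X)=|G|+1,
\]
which contains a numerical Campedelli surface as a rigid ample surface.
\end{embthm}

We now describe the proofs. Section \ref{s:fib} collects general facts on genus 2 fibrations. In section \ref{s:ab} we show that every lift of the hyperelliptic involution to the algebraic universal cover has a fixed point, which forces the group to be abelian. Combining a fixed point formula with a vanishing statement is a known technique for involutions on surfaces with $p_g=0$ (see \cite{CCM,CMP}). Here it is applied simultaneously on the cover and on one of its fibres. In section \ref{s:nine} we exclude $\Z/9$, using the classification by Mendes Lopes and Pardini \cite{MP}.

Section \ref{s:sum} contains the main construction. We take a principally polarized abelian surface with two elliptic curves of degree 3 which meet in the group $G$. Each of them defines a rational curve in the moduli stack of stable curves of genus 2, and Mori's dimension estimate shows that the union of the two curves can be smoothed. This is a holomorphic form of the twisted fibre sums mentioned above. Pairs of elliptic curves in a Jacobian were used in a similar way by Franciosi, Pardini and Rollenske \cite{FPR1,FPR2} to construct stable Godeaux surfaces. The two remaining groups are treated in section \ref{s:ex}. In section \ref{s:cy} we prove the Embedding Theorem, starting from the same abelian surfaces.

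We expect our surfaces and threefolds with group $\Z/7$ or $\Z/8$ to be related to the threefolds of Gross and Popescu \cite{GP}, but we have not made the comparison. Two questions are not treated here. We do not determine the irreducible components of the moduli space, and our restrictions concern only the algebraic fundamental group.

\section{Notation and conventions.}

We work over $\C$. We write $\equiv$ for numerical equivalence, $e$ for the topological Euler characteristic and $\pa$ for the profinite completion of $\pi_1$. Homology has integer coefficients.

A \emph{genus 2 pencil} on a smooth projective surface $S$ is a morphism $f\colon S\to\pp^1$ whose general fibre $F$ is a smooth connected curve of genus 2, and whose fibres contain no $(-1)$-curve. Thus $F^2=0$ and $K_SF=2$.

We denote by $\Mb$ the moduli stack of stable curves of genus 2, which is smooth of dimension 3. Its Hodge class $\lambda$ and its boundary class $\delta=\delta_0+\delta_1$ satisfy
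\begin{equation}\label{e:M2}
K_{\Mb}=13\lambda-2\delta,\qquad 10\lambda=\delta_0+2\delta_1 .
\end{equation}
A semistable genus 2 pencil defines a map $\pp^1\to\Mb$, and we use the same letters for the degrees of these classes on $\pp^1$. Then
\begin{equation}\label{e:inv}
\chi(\OO_S)=\lambda-1,\qquad K_S^2=12\lambda-\delta-8 .
\end{equation}

Every principally polarized abelian surface $(J,\Theta)$ is the Jacobian of a unique stable curve $C\cong\Theta$, which is either smooth or the union of two elliptic curves. An \emph{elliptic curve in $J$} is a one-dimensional abelian subvariety $E$, and its \emph{degree} is $\Theta E$. If $E$ has degree 3, then so does the complementary elliptic curve $E'$, and
\[
E'\equiv 3\Theta-E,\qquad J/E'\cong E .
\]

A \emph{Calabi--Yau threefold} is a smooth projective threefold with trivial canonical bundle and $h^1(\OO)=h^2(\OO)=0$.

\section{Fibrations of genus 2.}\label{s:fib}

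\begin{lem}\label{l:top}
Let $f\colon S\to\pp^1$ be a genus 2 pencil. Then:
\begin{enumerate}[\rm(i)]
\item the map $\pi_1(F)\to\pi_1(S)$ is surjective;
\item if $f$ is semistable, then $H_1(S)$ is the quotient of $H_1(F)$ by the vanishing cycles;
\item if moreover $f$ has a section, then $\pi_1(S)$ is the quotient of $\pi_1(F)$ by the normal subgroup $N$ generated by the vanishing cycles.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $F=dF_0$ in $H^2(S,\Z)$ modulo torsion, with $d>0$. Then $F_0^2=0$, so $K_SF_0$ is even, and $K_SF=2$ gives $d=1$. In particular $f$ has no multiple fibre, which implies (i).

If $f$ is semistable, the complement of a smooth fibre has fundamental group $\pi_1(F)/N$. One obtains $\pi_1(S)$ by killing a small loop around that fibre. Since $F$ is primitive, Poincar\'e duality gives a 2-cycle whose intersection number with $F$ is 1. Hence the loop is homologous to zero in the complement, which proves (ii). If there is a section, the loop bounds a disc in the complement, which proves (iii).
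\end{proof}

The argument for minimality in the next lemma is also used in \cite[Prop.~4.2]{Sh}.

\begin{lem}\label{l:camp}
Let $f\colon S\to\pp^1$ be a semistable genus 2 pencil with $\lambda=2$, $\delta=14$ and $H_1(S)$ finite. Then $S$ is a numerical Campedelli surface.
\end{lem}

\begin{proof}
By \eqref{e:inv} one has $\chi(\OO_S)=1$ and $K_S^2=2$, so $p_g=q=0$. Since $K_SF>0$, no negative multiple of $K_S$ is effective. Hence $K_S$ is big by the Riemann--Roch Theorem.

Suppose that $S$ contains a $(-1)$-curve, and let $d\ge1$ be its intersection number with $F$. After contracting it, the canonical class $K'$ and the image $F'$ of $F$ satisfy $K'^2=3$, $F'^2=d^2$ and $K'F'=2-d$. The last number is positive, because $K'$ is big and $F'$ is nef and big. So $d=1$, which contradicts the Index Theorem.
\end{proof}

Let $\{E_t\}_{t\in\pp^1}$ be the Hesse pencil, i.e.\ the universal elliptic curve with level 3 structure. It has four singular fibres, and its Hodge bundle has degree 1. Fix an automorphism of $(\Z/3)^2$ of determinant $-1$. When $E_t$ and $E_u$ are smooth, it gives an isomorphism $E_t[3]\to E_u[3]$ which inverts the Weil pairing. We denote by $J_{t,u}$ the quotient of $E_t\times E_u$ by the graph of this isomorphism.

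The surface $J_{t,u}$ is principally polarized, and $E_t,E_u$ are complementary elliptic curves of degree 3 in it. Every principally polarized abelian surface with an elliptic curve of degree 3 is isomorphic to a pair $(J_{t,u},E_t)$ (see \cite{FK}).

\begin{thm}[{Xiao, \cite[\S3]{Xiao}; see also \cite{AM}}]\label{t:xiao}
For fixed $u$, the surfaces $J_{t,u}$ are the Jacobians of the fibres of a genus 2 pencil $X_u\to\pp^1$. This pencil has seven singular fibres, each with one node: four are irreducible and three are unions of two elliptic curves. In particular $\lambda=1$ and $\delta=7$. The surface $X_u$ is a $\pp^1$-bundle over $E_u\cong J_{t,u}/E_t$, blown up three times. \qed
\end{thm}

If $(J,E)\cong(J_{t,u},E_t)$, we call $X_u\to\pp^1$ the \emph{Xiao fibration of $(J,E)$}. Its fibre over $t$ is the stable curve with Jacobian $J$.

\begin{lem}\label{l:xiao}
For the Xiao fibration of $(J,E)$ one has $\pi_1(F)/N=H_1(J)/H_1(E)$.
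\end{lem}

\begin{proof}
The right hand side is $\pi_1(X_u)$, so by Lemma \ref{l:top} it is enough to find a section. The ruling $X_u\to E_u$ has degree 3 on $F$, and it has a reducible fibre. The components of that fibre are rational, so none of them lies in a fibre of the genus 2 pencil. Hence one of them meets $F$ exactly once.
\end{proof}

\section{The hyperelliptic involution and the fundamental group.}\label{s:ab}

We will use the following bound.

\begin{thm}[{Reid, Xiao; see \cite[VII.10]{BHPV} and \cite{MP}}]\label{t:nine}
The algebraic fundamental group of a numerical Campedelli surface has order at most 9. \qed
\end{thm}

In this section and in the next one, $S$ is a numerical Campedelli surface with a genus 2 pencil. We set $G=\pa(S)$ and $n=|G|$, and we let $Y\to S$ be the \'etale cover with group $G$. Then $q(Y)=0$ and $p_g(Y)=n-1$. By Lemma \ref{l:top}, (i), the preimage $D\subset Y$ of a general fibre $F$ is connected, of genus $n+1$.

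\begin{lem}\label{l:van}
One has $H^0(Y,K_Y-D)=0$. The restriction to $D$ induces a decomposition
\begin{equation}\label{e:dec}
H^0(D,K_D)=H^0(Y,K_Y)\oplus H^0(F,K_F).
\end{equation}
\end{lem}

\begin{proof}
Since $K_Y(K_Y-D)=n(K_S^2-K_SF)=0$, every divisor in $|K_Y-D|$ is supported on the finitely many $(-2)$-curves of $Y$. Hence $h^0(K_Y-D)\le1$.

If equality holds, then $G$ acts on this space by a character. Thus $K_S-F+\eta$ is effective for some torsion class $\eta$, and $h^0(K_S+\eta)\ge h^0(F)=2$. This is impossible for $\eta=0$, because $p_g(S)=0$. If $\eta\ne0$, then $q(Y)=0$ gives $h^0(K_S+\eta)=\chi(\OO_S)=1$, again a contradiction.

So $H^0(Y,K_Y)$ injects $G$-equivariantly into $H^0(D,K_D)$. It contains no non-zero invariant, so it meets $H^0(D,K_D)^G=H^0(F,K_F)$ trivially. A comparison of dimensions gives \eqref{e:dec}.
\end{proof}

The hyperelliptic involutions of the fibres define an involution $\sigma$ of $S$, which is biregular because $S$ is minimal. It lifts to $Y$, because the cover corresponds to a characteristic subgroup of $\pi_1(S)$.

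\begin{prop}\label{p:ab}
Every lift of $\sigma$ to $Y$ has a fixed point. Consequently $G$ is abelian.
\end{prop}

\begin{proof}
Let $s$ be a lift and let $\tau$ be its trace on $H^0(Y,K_Y)$. Since $s$ acts trivially on the base of the pencil, the decomposition \eqref{e:dec} is $s$-equivariant. On the second summand $s$ acts as $-1$, so its trace on $H^0(D,K_D)$ is $\tau-2$.

Suppose that $s$ has no fixed point. The holomorphic fixed point formula, applied on $Y$ and on $D$, gives
\[
1+\bar\tau=0,\qquad 1-(\bar\tau-2)=0 .
\]
These two equations are incompatible, so $s$ has a fixed point.

Now $s^2$ is an element of $G$ with a fixed point, hence $s^2=1$. The same holds for the lift $gs$, for every $g\in G$. Thus $sgs^{-1}=g^{-1}$. So inversion is an automorphism of $G$, and $G$ is abelian.
\end{proof}

\section{On the cyclic group of order 9.}\label{s:nine}

Let $\omega$ be a primitive cube root of 1, and let $x,y,z$ be affine coordinates on $W=\pp^1\times\pp^1\times\pp^1$.

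\begin{thm}[Mendes Lopes--Pardini, \cite{MP}]\label{t:MP}
Consider a numerical Campedelli surface with $\pa=\Z/9$. The canonical model $\bar Y$ of its \'etale cover of degree 9 is a divisor of type $(3,3,3)$ in $W$. The free action of $\Z/9$ on $\bar Y$ is generated by
\[
g(x,y,z)=(y,z,\omega x).
\]
\end{thm}

\begin{prop}\label{p:nine}
If $S$ has a genus 2 pencil, then $G\ne\Z/9$.
\end{prop}

\begin{proof}
Suppose that $G=\Z/9$. Let $\C^*$ act on $W$ by multiplying all three coordinates. Its eight fixed points are fixed by $g^3$, so none of them lies on $\bar Y$.

We first describe $H^0(S,2K_S)$. The equation $Q$ of $\bar Y$ does not vanish at the origin, so it is $g$-invariant. The bicanonical forms on $\bar Y$ are
\[
P\cdot\bigl(\operatorname{Res}\,(dx\wedge dy\wedge dz/Q)\bigr)^{2},
\]
where $P$ has degree at most 2 in each variable. Such a form is invariant if and only if $g^*P=\omega P$. In that case $P$ is invariant under $g^3$, so its monomials have degree 0, 3 or 6. The monomials $1$ and $x^2y^2z^2$ have eigenvalues $1$ and $\omega^2$. Therefore $H^0(S,2K_S)$ is the space $V$ of cubic forms $P$ which satisfy $g^*P=\omega P$ and do not involve $x^3,y^3,z^3$.

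We claim that two independent elements $P_1,P_2$ of $V$ have no common zero divisor on $W$. If $P\in V$ vanishes on one of the three divisors at infinity, then it vanishes on all of them, so it is a multiple of $xyz$. It remains to exclude a greatest common divisor $R$ of degree 1 or 2. Such an $R$ is an eigenvector of $g$, and $P_1/R$, $P_2/R$ are independent eigenvectors with the same eigenvalue. If $\deg R=2$, they lie in $\langle x,y,z\rangle$. If $\deg R=1$, then $R$ involves all three variables, so they lie in $\langle xy,yz,zx\rangle$. On each of these two spaces $g$ has three distinct eigenvalues, and the claim follows.

The common zero locus of $P_1$ and $P_2$ is therefore a $\C^*$-invariant set of dimension at most 1. Every curve in it contains a fixed point of $\C^*$, so it is not contained in $\bar Y$. Hence two independent sections of $2K_S$ cannot both vanish on a curve of positive canonical degree. Since $K_S(2K_S-F)=2$ and $h^0(F)=2$, we conclude that $h^0(2K_S-F)=0$.

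It follows that, for every fibre $F_0$, the restriction $H^0(S,2K_S)\to H^0(F_0,\omega_{F_0}^2)$ is injective. It is then bijective, as both spaces have dimension 3. The sheaf $\omega_{F_0}^2$ is globally generated on every fibre of a genus 2 pencil (see \cite{Xiao,CP}), so $|2K_S|$ has no base point. But all the elements of $V$ vanish on the curve $y=z=0$, which meets the ample divisor $\bar Y$. This is a contradiction.
\end{proof}

Theorem \ref{t:nine} and Propositions \ref{p:ab} and \ref{p:nine} prove the ``only if'' part of the Classification Theorem.

\section{On twisted sums of Xiao fibrations.}\label{s:sum}

In this section $G=\Z/a\times\Z/b$ is a group of order $m=ab\le8$. These are the groups in cases (1) and (2) of the Classification Theorem, except $(\Z/2)^3$. The next lemma is a variant of the constructions in \cite{FK,FPR2}.

\begin{lem}\label{l:J}
There is a principally polarized abelian surface $(J,\Theta)$ containing elliptic curves $E_1,E_2$ of degree 3 with $E_1\cap E_2\cong G$. If $G$ is neither trivial nor $\Z/2\times\Z/4$, then $\Theta$ can be taken smooth.
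\end{lem}

\begin{proof}
Let $\varphi\colon E_1\to E_2$ be an isogeny of degree $9-m$ between elliptic curves without complex multiplication. The matrix
\[
M=\begin{pmatrix}3&\hat\varphi\\ \varphi&3\end{pmatrix}
\]
defines a polarization $L$ on $E_1\times E_2$, with $LE_i=3$ and $L^2=2m$. Its kernel $K$ has order $m^2$. Multiplying $M$ by its adjugate shows that $K$ is killed by $m$. Moreover
\[
K\cap E_1=E_1[3]\cap\ker\varphi,\qquad K\cap E_2=E_2[3]\cap\ker\hat\varphi .
\]

We look for a subgroup $H\cong G$ of $K$ which is isotropic for the commutator pairing and meets $E_1$ and $E_2$ trivially. If $3\nmid m$, both groups $K\cap E_i$ vanish, so $K\cong E_1[m]\cong(\Z/m)^2$. Given a basis $v_1,v_2$ of $K$, we take $H=\langle av_1,bv_2\rangle$. If $m=3$ or $6$, then again $K\cong(\Z/m)^2$, and each $K\cap E_i$ has order 3. The group $K$ has four subgroups of order 3. We take for $H$ a cyclic subgroup of order $m$ containing one which differs from $K\cap E_1$ and $K\cap E_2$.

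Then $L$ descends to a principal polarization on $J=(E_1\times E_2)/H$. The curves $E_1,E_2$ embed in $J$ with degree 3, and they meet in a copy of $H$.

Suppose that $\Theta$ is singular, so that $J=A_1\times A_2$ with the product polarization. An elliptic curve of degree 3 in $J$ is the graph of an isogeny of degree 2 from one factor to the other. Since there is no complex multiplication, these isogenies are $\pm\psi$ and $\pm\hat\psi$ for a single $\psi$. Two distinct graphs meet in a group isomorphic to $\ker2\psi\cong\Z/2\times\Z/4$, or to the kernel of multiplication by $1\pm2$. As $m\le8$, the last assertion follows.
\end{proof}

We fix such a surface $J$, and we write $\Lambda=H_1(J)$ and $\Lambda_i=H_1(E_i)$. Then
\begin{equation}\label{e:G}
\Lambda/(\Lambda_1+\Lambda_2)\cong G,\qquad E_1E_2=E_1'E_2'=m,\qquad E_1E_2'=9-m .
\end{equation}
Let $C$ be the stable curve with Jacobian $J$, and let $X_i\to B_i\cong\pp^1$ be the Xiao fibration of $(J,E_i)$, for $i=1,2$. Both fibrations have $C$ as a fibre. Gluing them along $C$, we obtain a map
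\[
h_0\colon B_0=B_1\cup B_2\longrightarrow\Mb
\]
from a curve with one node. We regard $B_0$ as the central fibre of a family of conics $B_\epsilon$ over a disc, with $B_\epsilon\cong\pp^1$ for $\epsilon\neq0$.

\begin{prop}\label{p:smooth}
The map $h_0$ deforms to maps $h_\epsilon\colon B_\epsilon\to\Mb$ with $\epsilon\ne0$.
\end{prop}

\begin{proof}
Let $\mathcal H$ be the deformation space of the pair $(0,h_0)$ among the pairs $(\epsilon,\,h\colon B_\epsilon\to\Mb)$. Since $\Mb$ is a smooth Deligne--Mumford stack, the tangent and obstruction spaces of $\mathcal H$ relative to the disc are $H^0$ and $H^1$ of $h_0^*T_{\Mb}$. By \eqref{e:M2} and Theorem \ref{t:xiao}, this bundle of rank 3 has degree $14-13=1$ on each $B_i$. Mori's estimate (cf.\ \cite[II.1.7]{Ko}) gives
\[
\dim\mathcal H\ge\chi(B_0,h_0^*T_{\Mb})+1=6 .
\]
So it is enough to prove that the locus $\epsilon=0$ in $\mathcal H$ has dimension at most 5.

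A point of this locus consists of small deformations $\tilde X_i\to B_i$ of the two fibrations, with a common fibre over the node. Let $\tilde J$ be the Jacobian of that fibre. The fibration $\tilde X_i\to B_i$ has the same topological type as $X_i\to B_i$. Hence $A_i=\operatorname{Alb}(\tilde X_i)$ is an elliptic curve, and the Jacobian of each fibre of compact type maps onto $A_i$, with kernel an elliptic curve of degree 3.

The complement of this kernel is the constant curve $A_i$. So, after a choice of level 3 structure on $A_i$, the family of Jacobians is a pull-back of the family $\{J_{t,u}\}_t$, where $E_u\cong A_i$. The classifying map $B_i\to\pp^1$ has degree 1, because $\lambda=1$. Thus $\tilde X_i\to B_i$ is the Xiao fibration of $(\tilde J,\tilde E_i)$, where $\tilde E_i\subset\tilde J$ is a deformation of $E_i$.

By \eqref{e:G}, the map $\tilde E_1\to\tilde J/\tilde E_2'\cong\tilde E_2$ is an isogeny of degree $9-m>0$, and $\tilde E_1\times\tilde E_2\to\tilde J$ is an isogeny of degree $m$. Therefore $\tilde E_1$ determines the polarized triple $(\tilde J,\tilde E_1,\tilde E_2)$ up to finitely many choices, and these triples depend on at most one parameter. The triple determines the map from $B_0$, up to finitely many choices and up to the automorphisms of $B_0$, which depend on four parameters. This gives the required bound.
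\end{proof}

For small $\epsilon\ne0$, the general member of the family of stable curves defined by $h_\epsilon$ is smooth. The minimal resolution $S$ of its total space has a semistable genus 2 pencil.

\begin{thm}\label{t:exist}
The surface $S$ is a numerical Campedelli surface and $\pi_1(S)\cong G$.
\end{thm}

\begin{proof}
Degrees are constant in the family, so $\lambda=2$, $\delta_0=8$ and $\delta_1=6$. By Lemma \ref{l:camp} it is enough to compute $\pi_1(S)$.

The sphere $B_\epsilon$ is the union of two discs $\Delta_1,\Delta_2$ and an annulus. Over $\Delta_i$, the fibration is diffeomorphic to the part of $X_i$ lying over the complement of a small disc around the node. The fibres over the annulus are small deformations of $C$. Since $C$ is of compact type, their first homology groups are all identified with $\Lambda$.

If $C$ is smooth, there is no singular fibre over the annulus. If $C$ is reducible, the two discs contribute only 4 to $\delta_1$, so there is a singular fibre over the annulus. Its vanishing cycle is the separating curve which collapses to the node of $C$. In both cases the vanishing cycles of $S$ are those of $X_1$ together with those of $X_2$.

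By Lemmas \ref{l:top} and \ref{l:xiao}, $\pi_1(S)$ is then a quotient of $\Lambda/\Lambda_1$, so it is abelian. By Lemma \ref{l:xiao} the vanishing cycles of $X_i$ span $\Lambda_i$. Lemma \ref{l:top}, (ii), and \eqref{e:G} now give
\[
\pi_1(S)=H_1(S)=\Lambda/(\Lambda_1+\Lambda_2)\cong G .\qedhere
\]
\end{proof}

\begin{rem}
When $C$ is smooth, $S\to\pp^1$ is a Lefschetz fibration with eight irreducible and six reducible singular fibres. The proof shows that it is a twisted fibre sum of two copies of Xiao's fibration.
\end{rem}

\section{Examples with groups $(\Z/2)^3$ and $(\Z/3)^2$.}\label{s:ex}

The two remaining groups occur for known surfaces (cf.\ \cite{CMP,Xiao}). We include the verification.

\begin{example}\label{ex:8}
Let $\alpha_1,\alpha_2,\gamma$ be a basis of $(\Z/2)^3$, and set $\alpha_3=\alpha_1+\alpha_2$. Take four general points $p_0,\dots,p_3$ of $\pp^2$. For $\{i,j,k\}=\{1,2,3\}$, label the line $p_0p_i$ by $\alpha_i+\gamma$ and the line $p_jp_k$ by $\alpha_i$. Label a further general line by $\gamma$.

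Extracting square roots of the equations of the seven lines, we obtain a $(\Z/2)^6$-cover $Y\subset\pp^6$ of the plane. It is a nodal complete intersection of four quadrics. So its minimal resolution is simply connected, with $K^2=16$ and $\chi=8$.

The labels define a surjection $(\Z/2)^6\to(\Z/2)^3$. Its kernel acts freely on $Y$, because the labels of the lines through any point are independent. The minimal resolution $S$ of the quotient is thus a numerical Campedelli surface with $\pi_1(S)=(\Z/2)^3$.

The conics through $p_0,\dots,p_3$ define a morphism $S\to\pp^1$. At each $p_i$ the three labels add up to $\gamma$. Hence, over a general conic, the $(\Z/2)^3$-cover has six branch points, all with monodromy $\gamma$, and it splits into four curves of genus 2. Since $q(S)=0$, the Stein factorization is a genus 2 pencil.
\end{example}

\begin{example}\label{ex:9}
Let $\mu$ be a general automorphism of $\pp^1$, and consider the family $J_{t,\mu(t)}$. The two elliptic factors degenerate at disjoint sets of four points, so they are not isogenous. Hence the geometric generic fibre contains no elliptic curve of degree 1. By the Torelli theorem, the family is the Jacobian of a genus 2 pencil $S\to\pp^1$. This pencil is semistable, because its Jacobian is, and it has $\lambda=2$.

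At each of the eight points the monodromy on homology is the same as at an irreducible singular fibre of a Xiao fibration. So $\delta_0=8$, and $\delta=14$ by \eqref{e:M2}. As in Lemma \ref{l:xiao}, the vanishing cycles span $H_1(E_t)+H_1(E_{\mu(t)})$. Therefore $H_1(S)=(\Z/3)^2$ by Lemma \ref{l:top}. By Lemma \ref{l:camp} and Theorem \ref{t:nine}, $S$ is a numerical Campedelli surface with $\pa(S)=(\Z/3)^2$.
\end{example}

Theorem \ref{t:exist} and these two examples complete the proof of the Classification Theorem.

\section{On numerical Campedelli surfaces in Calabi--Yau threefolds.}\label{s:cy}

The following theorem was proved by Kawamata and Namikawa \cite{KN} under additional cohomological assumptions, which were removed in \cite{CLM,FFR}.

\begin{thm}\label{t:KN}
Let $X_0=Y_1\cup Y_2$ be a projective variety with trivial dualizing sheaf, whose two smooth components meet transversally along a smooth divisor $J$. Suppose that $N_{J/Y_1}\otimes N_{J/Y_2}$ is trivial. Then $X_0$ is the central fibre of a proper flat family $\mathcal X$ over a disc, with smooth total space and smooth general fibre. \qed
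\end{thm}

Let $G$ be as in the Embedding Theorem and set $m=|G|$. Take $J,E_1,E_2$ as in Lemma \ref{l:J}, with $\Theta$ a smooth curve.

The direct image of $\OO_J(\Theta)$ on $J/E_i$ is a vector bundle of rank 3 and degree 1. Let $P_i$ be the associated $\pp^2$-bundle and $H_i$ its tautological line bundle. Then $H_i^3=1$, and $J$ is embedded in $P_i$ as a family of plane cubics. The restriction
\begin{equation}\label{e:res}
H^k(P_i,H_i)\longrightarrow H^k(J,\OO_J(\Theta))
\end{equation}
is bijective for every $k$. Since $\Theta$ contains no translate of $E_i$, the unique member $S_i$ of $|H_i|$ is a $\pp^1$-bundle over $J/E_i$. It meets $J$ transversally along $\Theta$.

The class $K_{P_i}+J$ is a pull-back from $J/E_i$ and is trivial on $J$, so it is trivial. It follows that $N_{J/P_i}\equiv3\Theta-E_i\equiv E_i'$. We set $\mathcal L=N_{J/P_1}\otimes N_{J/P_2}$.

\begin{lem}\label{l:Gamma}
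A general curve $\Gamma\in|\mathcal L|$ is smooth and transversal to $\Theta$, and $e(\Gamma)=-2m$.
\end{lem}

\begin{proof}
By \eqref{e:G}, $\mathcal L\equiv E_1'+E_2'$ is ample and $\mathcal L^2=2m$. An elliptic curve $E$ with $\mathcal LE=1$ would have to be $E_1'$ or $E_2'$, and this would force $m=1$. So there is no such curve. By \cite[\S10.1]{BL}, $|\mathcal L|$ has no base point if $m\ge3$, and it is a pencil with four simple base points if $m=2$. The assertions follow from Bertini's Theorem and adjunction.
\end{proof}

\begin{proof}[Proof of the Embedding Theorem]
Let $Y_1$ be the blow-up of $P_1$ along $\Gamma$, and let $Y_2=P_2$. We identify $J$ with its strict transform and set $X_0=Y_1\cup_JY_2$. The divisor $J$ is anticanonical in both components, and its two normal bundles are dual to each other. For $k\gg0$, the ample line bundles $kH_1+J$ on $Y_1$ and $kH_2-J$ on $Y_2$ agree on $J$, so $X_0$ is projective. Let $\mathcal X$ be as in Theorem \ref{t:KN}, and let $X$ be a smooth fibre close to $X_0$.

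Since $E_1\ne E_2$, the map $H^1(Y_1,\Q)\oplus H^1(Y_2,\Q)\to H^1(J,\Q)$ is bijective. The Mayer--Vietoris sequence gives $H^1(\OO_{X_0})=H^2(\OO_{X_0})=0$. Hence line bundles on $X_0$ extend uniquely to $\mathcal X$, after shrinking the disc, and $X$ is a Calabi--Yau threefold.

Topologically, $X$ is obtained by gluing the complements of tubular neighbourhoods of $J$ in $Y_1$ and $Y_2$ along a circle bundle over $J$. The circle is contractible in $Y_1\setminus J$, because an exceptional line of the blow-up meets $J$ once. By van Kampen's theorem and \eqref{e:G},
\[
\pi_1(X)=\pi_1(Y_1)*_{\pi_1(J)}\pi_1(Y_2)=\Lambda/(\Lambda_1+\Lambda_2)\cong G .
\]
The same description gives $e(X)=e(Y_1)+e(Y_2)-2e(J)=e(\Gamma)=-2m$.

Next we compute $b_2(X)$. One has $b_2(Y_1)=3$ and $b_2(Y_2)=2$. The images of the two groups in $H^2(J,\Q)$ span $\langle\Theta,E_1,E_2\rangle$. This space has dimension 3, because its Gram determinant is $2m(9-m)$. So $b_2(X_0)=2$.

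The monodromy on $H^2(X,\Q)$ is unipotent. It has finite order because $h^{2,0}(X)=0$, so it is trivial. By the local invariant cycle theorem, $H^2(\mathcal X,\Q)\to H^2(X,\Q)$ is surjective. Its kernel contains the class of $Y_1$, which is non-zero because its restriction to $J$ is $E_2'$. Therefore $h^{1,1}(X)=1$, and $e(X)=-2m$ gives $h^{2,1}(X)=m+1$.

Finally, $H_1$ and $H_2$ glue to a line bundle on $X_0$, which extends to a line bundle $H$ on $\mathcal X$. By \eqref{e:res}, on $X_0$ it has a single section and no higher cohomology. So the section extends and $h^0(X,H)=1$.

On $Y_1$ this section vanishes on the blow-up of $S_1$ at $\Gamma\cap\Theta$, and on $Y_2$ it vanishes on $S_2$. Both surfaces are smooth and transversal to $J$. Hence the member $S$ of $|H|$ on $X$ is smooth. It is ample, because $X$ has Picard number one.

By adjunction $K_S=H|_S$ is ample, and $K_S^2=H_1^3+H_2^3=2$. Moreover $p_g(S)=h^0(X,H)-1=0$. So $S$ is a numerical Campedelli surface, and $\pi_1(S)\cong G$ by the Lefschetz theorem.
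\end{proof}

\begin{rem}
The surfaces in the Embedding Theorem are not claimed to have a genus 2 pencil. The proof does not apply to the trivial group, since for $m=1$ the only curve in $|\mathcal L|$ has a node. We do not know whether a simply connected numerical Campedelli surface can be a rigid ample surface.
\end{rem}

\end{document}
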